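\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obser}[thm]{Observation}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmintro}{Theorem}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notat}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dig}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Rules}{\mathcal{R}}
\newcommand{\cmd}[1]{\mathsf{#1}}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cone}{Cone}

\begin{document}

\title{Peano continua as retracts of self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the retracts of connected self-similar sets in Euclidean spaces are, up to homeomorphism, exactly the finite-dimensional Peano continua. This is a converse of a theorem of Hata, and it holds for systems of similarities with the open set condition. We also construct, for every $n$, a single self-similar set whose components include a copy of every continuum in $\R^n$.
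\end{abstract}

\section{Introduction}

An \emph{iterated function system} (IFS) is a nonempty finite family of contractions $f_\lambda$, $\lambda\in\Lambda$, of a complete metric space. By Hutchinson \cite{Hutchinson}, exactly one nonempty compact set $K$, the \emph{attractor}, satisfies
\[K=\bigcup_{\lambda\in\Lambda}f_\lambda(K).\]
Throughout the paper, a \emph{self-similar set} is the attractor of an IFS consisting of similarities of a Euclidean space. It satisfies the \emph{open set condition} if, for some such IFS, there is a nonempty bounded open set $V$ whose images $f_\lambda(V)$ are pairwise disjoint subsets of $V$. Cubes, the Sierpi\'nski carpet and the Menger sponge are of this kind.

In 1985 Hata \cite{Hata} proved that a connected attractor is a Peano continuum, and he asked to what extent the converse holds. Banakh and Nowak \cite{BN} found a one-dimensional Peano continuum which is not homeomorphic to an attractor. Positive results were obtained by admitting more maps. A compact metric space is a \emph{topological fractal} if it is covered by its images under finitely many continuous self-maps whose long compositions have uniformly small images. The assertion that all Peano continua are topological fractals is known as Hata's conjecture, see \cite{Vejnar}. Nowak \cite{Nowak} verified it in the presence of a self-regenerating fractal with nonempty interior, and Karasov\'a and Vejnar \cite{KV} in the presence of uncountably many local cut points.

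We study the converse of Hata's theorem for similarities. A self-similar set has a copy of itself in each of its nonempty open subsets, so even the circle is not homeomorphic to one. Still, one may ask how complicated the topology of a self-similar continuum can be. Subspaces and continuous images do not detect this, since those of cubes already include all finite-dimensional Peano continua. Retracts do detect it. For instance, the homotopy and cohomology groups of a retract are retracts of the corresponding groups of the whole space. Our main result (Theorem \ref{thmretract} and Corollary \ref{corretract}) determines all of these retracts:

\begin{thmintro}
A space is homeomorphic to a retract of a connected self-similar set if and only if it is a finite-dimensional Peano continuum. The self-similar set can be chosen to satisfy the open set condition.
\end{thmintro}

Thus every topological property which is inherited by retracts and holds for self-similar continua holds for all finite-dimensional Peano continua. The Theorem covers the continuum of Banakh and Nowak, which is not an attractor in any metric. If we give up the open set condition, then no homeomorphism is needed: every Peano continuum $X\subseteq\R^n$ equals $K\cap\R^n$ for some connected self-similar set $K\subseteq\R^D$ which retracts onto $X$. Without connectedness, the same is true for every nonempty compact $X\subseteq\R^n$.

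The closest earlier result known to us is due to Blair, Cahn, Kjuchukova and Schwartz \cite{BCKS}, who realized the homotopy type of every finite connected complex by a self-similar tile. Leinster \cite{Leinster} proved that all compact metrizable spaces are self-similar in a categorical sense, but his notion allows infinite systems of equations. In our setting an arbitrary compact set has to be described by finitely many similarities.

The construction also determines which continua are components of self-similar sets. Luo, Rao and Xiong \cite{LRX} and Xiao \cite{Xiao} gave examples of components which are not locally connected. By Theorem \ref{thmcomponents}, finite dimension is the only restriction:

\begin{thmintro}
For every $n$ there is a self-similar set $K$ with the open set condition such that every continuum in $\R^n$ is homeomorphic to a component of $K$.
\end{thmintro}

In both proofs the IFS is made to examine the decimal digits of a point. The idea of simulating a computation by an IFS goes back to Dube \cite{Dube}, who used affine maps to prove undecidability results, see also \cite{JK}. We compare words by means of a free group of rational rotations, a device known from the theory of quantum automata \cite{BJKP}.

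\section{Preliminaries}

We write $\N=\{1,2,\dots\}$ and $\Dig=\{0,\dots,9\}$. A \emph{continuum} is a nonempty compact connected metrizable space, and it is a \emph{Peano continuum} if it is locally connected. Our references for continua and for dimension are \cite{Nadler} and \cite{Engelking}.

Given an IFS $\{f_\lambda:\lambda\in\Lambda\}$ on $\R^D$ and a word $w=\lambda_1\dots\lambda_k$, we put $f_w=f_{\lambda_1}\circ\dots\circ f_{\lambda_k}$. A sequence $\omega\in\Lambda^\N$ is a \emph{code} of the point $\lim_k f_{\omega_1\dots\omega_k}(0)$. This defines a continuous map of $\Lambda^\N$ onto the attractor. We need three known theorems.

\begin{thm}[\cite{Hata}]\label{hata}
The attractor $K$ of an IFS $\{f_\lambda:\lambda\in\Lambda\}$ is connected if and only if the intersection graph of the sets $f_\lambda(K)$ is connected. In that case $K$ is a Peano continuum.
\end{thm}

\begin{thm}[{\cite[\S 53]{Kuratowski}}]\label{kuratowski}
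Let $X$ be a nonempty closed subset of a compact metrizable space $P$. Suppose that $\dim(P\setminus X)\leq 0$, or that $X$ is a Peano continuum and $\dim(P\setminus X)\leq 1$. Then $X$ is a retract of $P$.
\end{thm}

\begin{thm}[\cite{Swierczkowski}]\label{free}
The rotations by the angle $\arccos(3/5)$ about two coordinate axes of $\R^3$ generate a free group of rank two. Consequently, every finitely generated free group is isomorphic to a subgroup of $SO(3)$ consisting of rational matrices.
\end{thm}

For a finite set $I$, we call $d\in(\Dig^I)^\N$ an \emph{expansion} of the point $\sum_i10^{-i}d_i\in[0,1]^I$. The $\nu$-th coordinate of $d_i$ is denoted by $d_i(\nu)$, and we refer to $i$ as the \emph{time}.

\begin{obser}\label{digits}
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $t_i$ are integers with $|t_i|\leq 8$ and $\sum_{i}10^{-i}t_i=0$, then all $t_i$ vanish.
\item If $d,d'\in\Dig^\N$ are expansions of the same number, then there is at most one $i$ for which exactly one of $d_i,d'_i$ equals $1$.
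\end{enumerate}
\end{obser}

\begin{proof}
In (a), the first nonzero term would exceed the sum of the later ones in absolute value. In (b), after the first difference both expansions contain only the digits $0$ and $9$.
\end{proof}

In what follows, a \emph{word over} a set of free generators contains no inverses.

\begin{obser}\label{conjugates}
Let $F$ be the free group on $\Gamma\cup\{c\}$, where $c\notin\Gamma$. Let $r\geq0$, let $W,w,v_1,\dots,v_r$ be words over $\Gamma$ such that each $v_i$ has the same length as $w$, and let
\[G=Wc^{-1}w\,(v_1^{-1}cv_1)\cdots(v_r^{-1}cv_r)\,w^{-1}W^{-1}.\]
Then $G=1$ if and only if $r=1$ and $v_1=w$. If $G\neq1$, then $W$ is determined by $G$ and the length of $W$.
\end{obser}

\begin{proof}
The elements $c_u=ucu^{-1}$, where $u$ runs through the subgroup generated by $\Gamma$, form a free basis of the normal closure of $c$. We have $G=c_W^{-1}c_{u_1}\cdots c_{u_r}$ with $u_i=Wwv_i^{-1}$, which gives the first claim. Since $v_i$ and $w$ have equal length, the reduced form of $u_i$ begins with $W$. So if $G\neq1$ and $c_u^{\pm1}$ is the first letter of $G$ in this basis, then the reduced form of $u$ begins with $W$.
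\end{proof}

All our retractions come from the following lemma.

\begin{lemma}\label{retraction}
Let $K$ be a compact metric space and let $h:K\to\R$ and $\xi:K\to\R^n$ be continuous. For $z\in K$ let $C(z)$ be the component of $z$ in $h^{-1}(h(z))$. Let $Z$ be a nonempty closed union of components of $h^{-1}(0)$ and put $X=\xi(Z)$. Suppose that for every $\varepsilon>0$ there is a neighborhood $N$ of $Z$ with $\diam\xi(C(z))<\varepsilon$ for all $z\in N\setminus Z$.

If $h$ is constant or $X$ is a Peano continuum, then $\xi|_Z$ extends to a continuous map $K\to X$.
\end{lemma}

\begin{proof}
The sets $C(z)$ form a compact metrizable quotient $K'$ of $K$, on which $h$ induces a map with zero-dimensional fibers (the monotone--light factorization, \cite[Chapter 13]{Nadler}). By the theorem on dimension-lowering maps \cite[Section 1.12]{Engelking}, $\dim K'\leq\dim h(K)$.

Write $z\sim z'$ if either $z,z'\in Z$ and $\xi(z)=\xi(z')$, or $z,z'\notin Z$ and $C(z)=C(z')$. This equivalence relation is closed. Indeed, the pairs of the first kind form a closed set. A limit $(z,z')$ of pairs of the second kind satisfies $C(z)=C(z')$. So either it is of the second kind, or $z,z'\in Z$, and then $\xi(z)=\xi(z')$ by the assumption on diameters.

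Hence $P=K/{\sim}$ is compact and metrizable. The map $\xi$ identifies the image of $Z$ in $P$ with $X$, and $P\setminus X$ is homeomorphic to an open subset of $K'$. Theorem \ref{kuratowski} gives a retraction $P\to X$, which we compose with the quotient map.
\end{proof}

The next lemma makes a self-similar set connected by using one more dimension.

\begin{lemma}\label{connecting}
Let $K$ be the attractor of similarities $f_\lambda$, $\lambda\in\Lambda$, of $\R^D$ with ratio $1/10$. Let $V$ be a bounded connected open set which meets $K$ and contains every $f_\lambda(V)$. Then there is a connected self-similar set $\widetilde K\subseteq\R^D\times[0,\infty)$ such that
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\widetilde K\cap(\R^D\times\{0\})=K\times\{0\}$,
\item for every $\ell\in\N$ there is $h_\ell>0$ such that if $(z,h)\in\widetilde K$ and $0<h<h_\ell$, then $z\in f_w(V)$ for a word $w$ of length $\ell$,
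\item if the sets $f_\lambda(V)$ are pairwise disjoint, then $\widetilde K$ satisfies the open set condition.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\neq b$ in $\R^{D+1}$ let $\cone(a,b)$ be the set of all $z\neq a$ such that the angle between $z-a$ and $b-a$ is less than $\pi/8$. Fix $v\in K\cap V$ and put
\[H=\diam V,\quad o=(v,0),\quad e=(v,10H),\quad U=(V\times(0,\infty))\cap\cone(e,o).\]
Then $V\times(0,2H)\subseteq U\subseteq V\times(0,10H)$. Let $\tilde f_\lambda(z,h)=(f_\lambda(z),h/10)$. We have $\tilde f_\lambda(U)\subseteq f_\lambda(V)\times(0,H)\subseteq U$, and the points $e_\lambda=\tilde f_\lambda(e)$ lie in $V\times\{H\}$.

Choose a finite connected graph which has all $e_\lambda$ among its vertices and consists of the vertical edge from $(v,H)$ to $e$ and of edges in $V\times\{H\}$. We take the edges to be segments parallel to coordinate axes which meet only at common endpoints. Divide each edge into many equal segments. For each of these segments $[a,b]$ choose two similarities $g$ of $\R^{D+1}$, both sending $o$ to the midpoint of $[a,b]$, one sending $e$ to $a$ and the other sending $e$ to $b$. The two sets $g(U)$ lie in $\cone(a,b)\cap\cone(b,a)$, on opposite sides of the perpendicular bisector of $[a,b]$. It follows that the sets $g(U)$ belonging to one edge $[a',b']$ are pairwise disjoint and lie in $\cone(a',b')\cap\cone(b',a')$.

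If the subdivision is fine enough, then each $g$ is a contraction and $g(\cl U)\subseteq V\times(H/2,\infty)$. Moreover $g(U)\subseteq U$, since $g(U)$ lies in $V\times(H/2,2H)$ for the horizontal edges and in $\cone(e,o)$ for the vertical one. Let $\widetilde K\subseteq\cl U$ be the attractor of all the maps $\tilde f_\lambda$ and $g$.

The set $\widetilde K$ contains $K\times\{0\}$, hence $o$. It also contains $e$, which is fixed by one of the maps $g$. Thus $\tilde f_\lambda(\widetilde K)$ contains $e_\lambda$, and $g(\widetilde K)$ contains the endpoint $g(e)$ and the midpoint $g(o)$ of its segment. By Theorem \ref{hata}, $\widetilde K$ is connected.

A point of $\widetilde K\setminus(K\times\{0\})$ has a code containing some $g$. Hence it lies in
\[\tilde f_w(g(\cl U))\subseteq f_w(V)\times(10^{-k}H/2,\infty)\]
for a word $w$ over $\Lambda$ of some length $k\geq 0$. This gives (a), and also (b) with $h_\ell=10^{-\ell}H/2$.

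For (c) we use the open set $U$. The sets $\tilde f_\lambda(U)$ are pairwise disjoint by assumption. Sets $g(U)$ belonging to disjoint edges are disjoint if the subdivision is fine enough. Those belonging to two edges with a common vertex lie in disjoint cones, because the edges make an angle of at least $\pi/2$. Finally, $\tilde f_\lambda(U)$ lies in $\cone(e_\lambda,\tilde f_\lambda(o))$. The closure of this cone meets the graph only at $e_\lambda$, and its axis makes an angle of at least $\pi/2$ with each edge at $e_\lambda$. So the same two arguments show that $\tilde f_\lambda(U)$ misses every $g(U)$.
\end{proof}

\section{Main results}

Let us outline the construction. A point of our self-similar set will consist of a point $x\in[0,1]^n$, an auxiliary point $y$ of another cube, and a parameter. The parameter contains a sequence of commands, together with the outcomes of the tests which these commands perform on the digits of $(x,y)$. In Proposition \ref{program} we find, for a given compact set $X$, commands whose tests are passed exactly by the points of the graph of a continuous function on $X$. This makes a copy of $X$ a section of the self-similar set (Lemma \ref{section}).

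For a retraction we also have to control the nearby sections, in which the commands are altered at late times. Lemma \ref{rules} characterizes the correct sequence of commands by finitely many inequalities, and we store these in the translation vectors of the similarities. A component on which one of the inequalities or one of the tests fails has to be small (Lemma \ref{small}). Theorem \ref{thmretract} then follows from Lemmas \ref{retraction} and \ref{connecting}.

\begin{notat}
Fix $n\in\N$. Let $J=\{0,1\}\times\{0,1\}^{n+1}$ and let $I$ be the disjoint union of $\{1,\dots,n\}$ and $J$. We write points of $\R^I$ as $(x,y)$ with $x\in\R^n$ and $y\in\R^J$. For $d\in\Dig^I$ and $j=(b,u)\in J$ put
\[d^j=(d(1),\dots,d(n),d(j))\in\Dig^{n+1}.\]
Taking integer parts coordinatewise, we obtain an index $(1-b,\lfloor d^j/5\rfloor)\in J$. Let $\chi_j(d)=1$ if the coordinate of $d$ with this index equals $1$, and $\chi_j(d)=0$ otherwise. For a sequence $d\in(\Dig^I)^\N$ we write $d^j=(d_i^j)_{i\in\N}$.
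\end{notat}

The bit $\chi_j(d_i)$ will serve as the answer to a question about the earlier digits of $(x,y_j)$. We first show that a small perturbation makes the answer correct on the whole graph of a function. We give $C(X,\R^J)$ the supremum norm. For compact $X$, its subset $C(X,(0,1)^J)$ is open.

\begin{lemma}\label{answers}
Let $X\subseteq[0,1]^n$ be nonempty and compact, let $\U\subseteq C(X,(0,1)^J)$ be nonempty and open, let $j\in J$ and let $v$ be a word over $\Dig^{n+1}$. For every sufficiently large $i$ there is a nonempty open set $\U'\subseteq\U$ such that for all $\psi\in\U'$, $x\in X$ and all expansions $d$ of $(x,\psi(x))$,
\begin{equation}\label{correct}
\chi_j(d_i)=1\quad\text{if and only if}\quad d^j\text{ begins with }v.
\end{equation}
\end{lemma}

\begin{proof}
The points having an expansion which violates \eqref{correct} form a compact set. The functions whose graphs miss this set form an open set, so it suffices to find one of them in $\U$.

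Fix $\psi\in\U$, let $i$ exceed the length of $v$ and let $b$ be the first coordinate of $j$. Consider $u\in\{0,1\}^{n+1}$. For a word $w$ of length $i-1$ over $\Dig^{n+1}$, let $S(w,u)$ be the set of points of $[0,1]^{n+1}$ having an expansion $e$ which begins with $w$ and satisfies $\lfloor e_i/5\rfloor=u$. This is a closed cube with side $10^{1-i}/2$, and for fixed $u$ these cubes are pairwise disjoint. Hence so are the compact sets
\[X(w,u)=\{x\in X:(x,\psi_j(x))\in S(w,u)\}.\]
For each nonempty $X(w,u)$ choose an irrational number $t(w,u)\in(0,1)$ within $10^{1-i}$ of some value of $\psi_{(1-b,u)}$ on this set. We choose it with $i$-th digit $1$ if $w$ begins with $v$, and with $i$-th digit $0$ otherwise.

By the Tietze theorem, we can change $\psi_{(1-b,u)}$ to a continuous function which equals $t(w,u)$ on each $X(w,u)$. The norm of the change is at most $10^{1-i}$ plus the largest oscillation of $\psi_{(1-b,u)}$ on these sets, so it tends to zero as $i\to\infty$. We do this for every $u$ and leave the coordinates $\psi_{(b,u)}$, among them $\psi_j$, unchanged. For large $i$ the resulting function $\psi'$ lies in $\U$.

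Let $d$ be an expansion of $(x,\psi'(x))$. Then $x\in X(w,u)$ for $w=d^j_1\dots d^j_{i-1}$ and $u=\lfloor d_i^j/5\rfloor$. Therefore $d_i(1-b,u)$ is the $i$-th digit of $t(w,u)$, and \eqref{correct} holds.
\end{proof}

Let $\Gamma=\Dig^{n+1}\times\{0,1\}$ and let $F$ be the free group on $\Gamma\cup\{c\}$, where $c$ is a new letter. By Theorem \ref{free} we can fix an injective homomorphism $\rho:F\to SO(3)$ and $q\in\N$ such that $q\rho(\gamma)$ is an integer matrix for every generator $\gamma$. The same then holds for $q\rho(\gamma^{-1})$, the transposed matrix. Fix an integer $Q\geq10$ with $10^{Q-1}>4q^3$ and put
\[a_k=Q^k,\qquad A=\{a_k:k\geq0\}.\]
We regard the space of $3\times3$ matrices as the Euclidean space $\R^9$.

\begin{obser}\label{separation}
Let $A'\subseteq A$, and for $i\in A'$ let $G_i,G'_i\in F$ have length at most $3i$. If $\sum_{i\in A'}10^{-i}\rho(G_i)=\sum_{i\in A'}10^{-i}\rho(G'_i)$, then $G_i=G'_i$ for all $i\in A'$.
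\end{obser}

\begin{proof}
Let $i$ be the first index with $G_i\neq G_i'$. Then $q^{3i}(\rho(G_i)-\rho(G_i'))$ is a nonzero integer matrix, so the $i$-th terms differ by at least $10^{-i}q^{-3i}$. All later indices are at least $Qi$, and a rotation matrix has norm $\sqrt3$. Hence the sums of the later terms differ by less than $4\cdot10^{-Qi}<10^{-i}q^{-3i}$, a contradiction.
\end{proof}

\begin{defn}
A symbol is a pair consisting of a phase $\theta\in\{0,1\}$ and one of the commands
\[\cmd{blank},\quad\cmd{wait},\quad\cmd{test},\quad\cmd{ask}(j),\quad\cmd{write}(j,\gamma),\]
where $j\in J$ and $\gamma\in\Gamma\cup\Gamma^{-1}$. The finite set of all symbols is denoted by $\Pi$. A program is a sequence $s\in\Pi^\N$ such that $s_i$ is non-blank exactly for $i\in A$, and $s_i$ has the same phase as $s_{i-1}$ for $i\notin A$.
\end{defn}

The commands act on \emph{registers}, which are indexed by the pairs $(j,\theta)\in J\times\{0,1\}$. For a register $(j,\theta)$, a vector $d\in\Dig^I$ and a symbol $\sigma$ we define $\alpha,\beta\in F$ as follows.
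\begin{itemize}
\item Suppose that $\sigma$ has phase $\theta$. Then $\beta\in\Gamma$ is the letter $(d^j,\chi_j(d))$ if the command is $\cmd{ask}(j)$, and $(d^j,0)$ otherwise. We put $\alpha=c^{-1}\beta$ if the command is $\cmd{test}$, and $\alpha=\beta$ otherwise.
\item Suppose that $\sigma$ has phase $1-\theta$. Then $\beta=1$. We put $\alpha=\gamma$ for the command $\cmd{write}(j,\gamma)$, $\alpha=c^{\chi_j(d)}$ for the command $\cmd{ask}(j)$, and $\alpha=1$ for all other commands.
\end{itemize}
Sequences $d\in(\Dig^I)^\N$ and $s\in\Pi^\N$ thus give elements $\alpha_i,\beta_i$, $i\in\N$, for each register. The register $(j,\theta)$ is \emph{tested} at time $i$ if $s_i=(\theta,\cmd{test})$, and the \emph{outcome} of this test is
\[G_i=\alpha_1\cdots\alpha_{i-1}\,(\beta_1\cdots\beta_{i-1})^{-1}.\]
Its length is at most $3i$. We say that $s$ \emph{accepts} $d$ if all outcomes in all registers are trivial.

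\begin{prop}\label{program}
Let $X\subseteq[0,1]^n$ be nonempty and compact. Then there are a program $s$ and a continuous map $\varphi:X\to(0,1)^J$ with graph $Y$ such that the following holds.
\begin{enumerate}[label=(\alph*)]
\item The program $s$ accepts $d$ if and only if $d$ is an expansion of a point of $Y$.
\item For every $\ell\in\N$ there is $M\in\N$ with the following property. If $d$ is not accepted, but all its outcomes up to time $M$ are trivial, then there is $i>\ell$ such that every $d'$ with the same outcomes as $d$ satisfies $d'_i(\nu)=d_i(\nu)$ for $1\leq\nu\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.}
We construct the program successively on intervals $E_k=\{m_k,\dots,m_{k+1}-1\}$, where $1=m_0<m_1<\dots$ are elements of $A$. On $E_k$ the phase is $k \bmod 2$. The command at time $m_k$ is $\cmd{test}$, and all times in $A$ for which we specify nothing get $\cmd{wait}$. We also construct nonempty open sets $\U_k\subseteq C(X,(0,1)^J)$, $k\geq1$, with $\diam\U_k\leq1/k$. Put $m_1=a_1$ and choose $\U_1$ arbitrarily.

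Let $k\geq1$ and suppose that $m_k$, $\U_k$ and the program before time $m_k$ are given. For $j\in J$ let $L^j_k$ be the set of words of length $m_k-1$ which begin an expansion of $(x,\psi_j(x))$ for some $x\in X$ and $\psi\in\U_k$. Every $v\in L_k^j$ will get its own command $\cmd{ask}(j)$ in $E_k$, whose time we call the \emph{time of $v$}. For $v\in L^j_k$ define a word over $\Gamma$ by
\[\widehat v=((v_i,b_i))_{i\in E_{k-1}},\]
where $b_i=1$ if $k\geq2$ and $i$ is the time of a word of $L^j_{k-1}$ with which $v$ begins, and $b_i=0$ otherwise.

We go through the finitely many pairs $(j,v)$ with $v\in L_k^j$ one after another, starting with $\U=\U_k$. For each pair we use further times of $A$, in increasing order, as follows. First we spell $\widehat v^{-1}$ by commands $\cmd{write}(j,\cdot)$. Then we place $\cmd{ask}(j)$ at a time $i\in A$ so large that Lemma \ref{answers} applies to $\U$, $j$ and $v$, and we replace $\U$ by $\U'$. Finally we spell $\widehat v$ by commands $\cmd{write}(j,\cdot)$. After the last pair, let $m_{k+1}$ be the next element of $A$, and let $\U_{k+1}$ be an open ball of diameter at most $1/(k+1)$ whose closure in $C(X,\R^J)$ lies in $\U$.

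This defines $s$. Let $\varphi$ be the only element of $\bigcap_k\U_k$.

\textbf{Step 2.}
We compute the outcomes for a sequence $d$. Fix $j$, and call $v\in L^j_k$ \emph{selected} if $\chi_j(d_i)=1$ at the time $i$ of $v$. For $k\geq0$ consider the register $(j,k\bmod2)$ and its word $w_k=(\beta_i)_{i\in E_k}$ over $\Gamma$. The first coordinates of the letters of $w_k$ are the vectors $d_i^j$. Their second coordinates are $1$ exactly at the times of the selected words of $L_k^j$ (never if $k=0$). In this register $\beta_1\cdots\beta_{m_k-1}=W_k$, where $W_0=W_1=1$ and $W_{k+2}=W_kw_k$.

The outcomes at times $m_0$ and $m_1$ are trivial. If the outcome at time $m_k$ is trivial, then also $\alpha_1\cdots\alpha_{m_k-1}=W_k$. The next outcome in this register is then
\begin{equation}\label{outcome}
G_{m_{k+2}}=W_kc^{-1}w_k\Big(\prod_{v\in L^j_{k+1}\text{ selected}}\widehat v^{-1}c\,\widehat v\Big)w_k^{-1}W_k^{-1},
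\end{equation}
with the factors ordered by time. By Observation \ref{conjugates} and induction, $d$ is accepted if and only if
\begin{itemize}
\item[($*$)] for all $j\in J$ and $k\geq1$, exactly one word $v\in L_k^j$ is selected, and it satisfies $\widehat v=w_{k-1}$.
\end{itemize}

\textbf{Step 3.}
We prove (a). Let $d$ be an expansion of a point of $Y$. Since $\varphi\in\U_k$, the initial word $v$ of $d^j$ of length $m_k-1$ lies in $L^j_k$. Since $\varphi\in\U_{k+1}$, it is the only selected word of $L^j_k$ by \eqref{correct}. As this holds for all $k$, the definition of $\widehat v$ gives $\widehat v=w_{k-1}$. So ($*$) holds.

Conversely, let $d$ be an expansion of $(x,y)$ satisfying ($*$). We claim that $d^j$ begins with the selected word $v$ of $L^j_k$. The first coordinates in the equality $\widehat v=w_{k-1}$ show that $v$ agrees with $d^j$ on $E_{k-1}$. For $k\geq2$, the second coordinates show that $v$ begins with the selected word of $L^j_{k-1}$. The claim follows by induction. By the definition of $L^j_k$, the point $(x,y_j)$ differs in each coordinate by at most $10^{1-m_k}+1/k$ from a point of the graph of $\varphi_j$. This graph is compact and $k$ is arbitrary, so $x\in X$ and $y_j=\varphi_j(x)$. Thus $(x,y)\in Y$.

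For (b) put $M=m_{\ell+3}$. Take a register in which $d$ has a nontrivial outcome, and let $m_{k+2}>M$ be the time of the first one. Formula \eqref{outcome} applies both to $d$ and to $d'$, so by Observation \ref{conjugates} they have the same word $W_k$, and in particular the same word $w_{k-2}$. Since $k-2\geq\ell$, we can take $i=m_{k-2}>\ell$.
\end{proof}

We now turn to the inequalities which single out a given program.

\begin{defn}
A rule is a triple $(B,T,\kappa)$, where $B\subseteq\Pi$, $T\subseteq\N$ and $\kappa:\Pi\to\{0,1,2,3\}$. A sequence $s\in\Pi^\N$ obeys this rule after time $\ell\geq0$ if
\[|\{t\in T: i-t>\ell,\ s_{i-t}\in B\}|\leq\kappa(s_i)\quad\text{for every }i\in\N.\]
If this holds with $\ell=0$, we say simply that $s$ obeys the rule.
\end{defn}

\begin{lemma}\label{rules}
Every program $s$ obeys a set $\Rules$ of at most $|\Pi|+3$ rules with the following property. For every $\ell\in\N$ there is $M\in\N$ such that $s$ is the only sequence in $\Pi^\N$ which agrees with $s$ up to time $M$ and obeys all rules of $\Rules$ after time $\ell$.
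\end{lemma}

\begin{proof}
Let $B$ be the set of non-blank symbols. We use the following rules.
\begin{enumerate}[label=(R\arabic*)]
\item For each $\sigma\in B$, the rule $(B,T,\kappa)$ with
\[T=\{a_k-a_l: k\geq3,\ s_{a_k}=\sigma,\ k-3\leq l<k\},\]
where $\kappa(\sigma)=3$ and $\kappa=2$ elsewhere.
\item The rule $(B,T,\kappa)$ with $T=\{a_m-m:m\in\N\setminus A\}$, where $\kappa=0$ on $B$ and $\kappa=2$ elsewhere.
\item For each phase $\theta$, the rule $(B_\theta,\{1\},\kappa)$, where $B_\theta$ is the set of symbols of phase $\theta$, $\kappa(1-\theta,\cmd{blank})=0$ and $\kappa=1$ elsewhere.
\end{enumerate}

To see that $s$ obeys (R1), fix $i$. We have to count the indices $r$ occurring in representations $i=a_r+a_k-a_l$ with $k,l$ as in the definition of $T$. Suppose that one representation has $r\neq l$, and let $(r',k',l')$ be any other. Then $a_r+a_k+a_{l'}=a_{r'}+a_{k'}+a_l$. By the uniqueness of expansions in base $Q$, both sides contain the same indices with the same multiplicities. Since $l\notin\{r,k\}$, we get $l=l'$ and $r'\in\{r,k\}$, so the count is at most two. If instead there are representations and all of them have $r=l$, then $i=a_k$, $s_i=\sigma$ and the count is three.

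For (R2), let $i=a_r+a_m-m$ with $m\in\N\setminus A$, and put $k=\max(r,m)$. Then $a_k/2\leq i<2a_k$, so $i$ determines $k$. Each of the cases $r=k$ and $m=k$ allows only one value of $a_m-m$, so the count is at most two. If $i\in A$, then $i=a_k$. Now $r=k$ would give $a_m=m$, and $m=k$ would give $m=a_r\in A$. So for $i\in A$ the count is zero. The rules (R3) hold by the definition of a program.

Given $\ell$, choose $k_0$ with $a_{k_0}>\ell$ and put $M=a_{k_0+2}$. Let $s'$ agree with $s$ up to time $M$ and obey the rules after time $\ell$. Let $k\geq k_0+3$ and suppose that $s'$ agrees with $s$ at the times $a_{k-3},a_{k-2},a_{k-1}$. For $\sigma=s_{a_k}$, the count in (R1) at time $a_k$ is then at least three, which forces $s'_{a_k}=\sigma$. By induction, $s'=s$ on $A$.

If $s'_m\in B$ for some $m>M$ outside $A$, then (R2) fails at time $a_m$, because $s'_{a_m}\in B$. Thus $s'$ is blank outside $A$. Finally, by (R3), a blank symbol of $s'$ after time $M$ has the phase of its predecessor. Hence $s'=s$.
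\end{proof}

We are ready to define the self-similar sets. Let $\Rules$ be any finite, possibly empty, set of rules. For $R=(B_R,T_R,\kappa_R)\in\Rules$ put $\tau_R=\sum_{t\in T_R}10^{-t}\in[0,1/9]$. Let $\Lambda$ be the finite set of triples $\lambda=(d,\sigma,\eta)$, where $d\in\Dig^I$, $\sigma\in\Pi$, and $\eta$ is a family of integers
\[0\leq\eta(R,\nu)\leq\kappa_R(\sigma),\qquad R\in\Rules,\ 1\leq\nu\leq n.\]
For such a triple let $\mu(R,\nu)=1$ if $\sigma\in B_R$ and $d(\nu)=1$, and $\mu(R,\nu)=0$ otherwise. The map $f_\lambda$ acts on the product of the following Euclidean spaces, on each factor separately.
\begin{itemize}
\item One factor $\R^I$, with $z\mapsto(z+d)/10$.
\item One factor $\R^\Pi$, with $z\mapsto(z+e_\sigma)/10$, where $e_\sigma$ is a standard basis vector.
\item A factor $\R^{3\times3}$ for each register $(j,\theta)$, with
\[z\mapsto(\rho(\alpha)\,z\,\rho(\beta)^{-1}+t)/10.\]
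Here $\alpha,\beta$ are given by the register, $d$ and $\sigma$. The matrix $t$ is the identity if $\sigma=(\theta,\cmd{test})$ and zero otherwise.
\item A factor $\R$ for each pair $(R,\nu)$, with $z\mapsto(z+\tau_R\,\mu(R,\nu)-\eta(R,\nu))/10$.
\end{itemize}
Multiplication by an orthogonal matrix on either side is an isometry of $\R^{3\times3}$, so $f_\lambda$ is a similarity with ratio $1/10$. Let $K$ be the attractor of $\{f_\lambda:\lambda\in\Lambda\}$. We write its points as $(x,y,p)$, where $(x,y)\in\R^I$ and the \emph{parameter} $p$ collects the other factors. Deleting the coordinates $y$ gives another system of similarities with the same index set $\Lambda$. Its attractor $K_0$ is the image of $K$ under $(x,y,p)\mapsto(x,p)$.

Let $V$ be the product of $(0,1)^I$, of the open unit balls in the factors $\R^{3\times3}$, and of the intervals $(-1/2,1/2)$ in all remaining coordinates. Then $f_\lambda(V)\subseteq V$. Two distinct elements of $\Lambda$ differ in $d$, or in $\sigma$, or only in $\eta$. In each case there is a coordinate in which the two maps send an open interval of length one to disjoint intervals. Thus the sets $f_\lambda(V)$ are pairwise disjoint and \emph{$K$ satisfies the open set condition}. If all digits of $d$ equal $1$, then $f_\lambda(\cl V)\subseteq V$, so $K$ meets $V$.

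A code $\omega\in\Lambda^\N$ consists of a sequence of digit vectors $d$, a sequence of symbols $s'$ and a sequence $(\eta_i)$. For a fixed pair $(R,\nu)$, which we omit from the notation, its \emph{defects} are the integers
\[\delta_i(\omega)=\sum_{t\in T_R,\ t<i}\mu_{i-t}\;-\;\eta_i,\qquad i\in\N.\]
Let $(x,y,p)\in K$ be the point with code $\omega$. Composing the maps, we see that $d$ is an expansion of $(x,y)$. The coordinates of $p$ in $\R^\Pi$, in the factor of a register $(j,\theta)$ and in the factor of $(R,\nu)$ are, respectively,
\begin{equation}\label{coordinates}
\sum_{i}10^{-i}e_{s'_i},\qquad\sum_{i:\ s_i'=(\theta,\cmd{test})}10^{-i}\rho(G_i),\qquad\sum_i10^{-i}\delta_i(\omega).
\end{equation}

\begin{lemma}\label{invariants}
All codes of the points of one component of $K_0$ have the same sequence of symbols and the same defects. If this sequence of symbols is a program, then they also have the same outcomes.
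\end{lemma}

\begin{proof}
First let $\omega,\omega'$ be codes of the same point. Their symbols agree by \eqref{coordinates} and Observation \ref{digits}(a). Fix $(R,\nu)$. By Observation \ref{digits}(b), the two sequences $(\mu_i)$ differ in at most one term. Hence $|\delta_i(\omega)-\delta_i(\omega')|\leq1+3$ for all $i$, and the defects agree by \eqref{coordinates} and Observation \ref{digits}(a). If the symbols form a program, then all tests occur at times in $A$, and the outcomes agree by Observation \ref{separation}.

Each symbol, defect and outcome depends on finitely many letters of the code, and the map from codes to points is a quotient map. So each symbol and each defect is a locally constant function on $K_0$. In the same way, each outcome is a locally constant function on the compact set of points with a given program. The lemma follows.
\end{proof}

In the next two lemmas, $X\subseteq[0,1]^n$ is nonempty and compact, and $s$, $\varphi$, $Y$ are given by Proposition \ref{program}.

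\begin{lemma}\label{section}
Suppose that $s$ obeys all rules of $\Rules$. Then there is a parameter $p$ such that
\[K\cap(\R^I\times\{p\})=Y\times\{p\},\qquad K_0\cap(\R^n\times\{p\})=X\times\{p\}.\]
These sets are unions of components of $K$ and $K_0$, respectively.
\end{lemma}

\begin{proof}
Call a code \emph{good} if its sequence of symbols is $s$, all its outcomes are trivial and all its defects vanish. By \eqref{coordinates}, all good codes give the same parameter $p$. Every sequence $d$ accepted by $s$ belongs to a good code: the choice $\eta_i=\sum_{t\in T_R,\,t<i}\mu_{i-t}$ is admissible because $s$ obeys $R$.

Conversely, a code with parameter $p$ is good. Its symbols form $s$ by Observation \ref{digits}(a), and its outcomes are trivial by Observation \ref{separation}. Since $s$ obeys the rules, its defects lie between $-3$ and $3$, so they vanish by Observation \ref{digits}(a).

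The two equalities now follow from Proposition \ref{program}(a). By Lemma \ref{invariants}, the points of $K_0$ with a good code form a union of components. Hence their preimage in $K$ is a union of components as well.
\end{proof}

Let $Z_0\subseteq K_0$ be the set of points whose codes have the sequence of symbols $s$ and only trivial outcomes, with no condition on the defects. It is compact, and it is a union of components by Lemma \ref{invariants}.

\begin{lemma}\label{small}
Let $\Rules$ be the set of rules given for $s$ by Lemma \ref{rules}. Then for every $\ell\in\N$ there is a neighborhood $N$ of $Z_0$ in $K_0$ with the following property. If a component of $K_0$ meets $N\setminus Z_0$, then its projection to each of the first $n$ coordinates has length less than $2\cdot10^{-\ell}$.
\end{lemma}

\begin{proof}
Let $M$ be the larger of the numbers given by Proposition \ref{program}(b) and Lemma \ref{rules}. Consider the codes whose sequence of symbols differs from $s$ at some time up to $M$, together with those whose sequence of symbols is $s$ and which have a nontrivial outcome at some time up to $M$. Their points form a compact set. By Lemma \ref{invariants}, this set is a union of components and misses $Z_0$. Let $N$ be its complement in $K_0$.

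Let $C$ be a component meeting $N\setminus Z_0$. Then $C\subseteq N\setminus Z_0$. Suppose that the $\nu$-th projection of $C$ has length at least $2\cdot10^{-\ell}$ for some $\nu\leq n$. This projection is an interval, so for some $u\in\Dig^\ell$ it contains all numbers having an expansion which begins with $u$. Irrational numbers have only one expansion, and therefore
\begin{itemize}
\item[($**$)] every finite word over $\Dig$ beginning with $u$ is an initial word of $(d_i(\nu))_{i\in\N}$ for some code of a point of $C$.
\end{itemize}

Let $s'$ be the common sequence of symbols of these codes. We claim that $s'$ obeys every $R\in\Rules$ after time $\ell$. Fix $i>\ell$ and let
\[k=|\{t\in T_R:i-t>\ell,\ s'_{i-t}\in B_R\}|.\]
By ($**$) there are codes $\omega,\omega'$ of points of $C$ whose $\nu$-th digits up to time $i$ are $u11\dots1$ and $u00\dots0$, respectively. For the pair $(R,\nu)$, Lemma \ref{invariants} gives
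\[0=\delta_i(\omega)-\delta_i(\omega')=k-\eta_i+\eta'_i.\]
Thus $k\leq\eta_i\leq\kappa_R(s'_i)$. For $i\leq\ell$ there is nothing to check, so the claim holds.

Since $C\subseteq N$, the sequence $s'$ agrees with $s$ up to time $M$. So $s'=s$ by Lemma \ref{rules}. All codes of points of $C$ then have the same outcomes. These are trivial up to time $M$, but not all of them are trivial, because $C$ misses $Z_0$. By Proposition \ref{program}(b), there is $i>\ell$ such that all these codes have the same digit $d_i(\nu)$. This contradicts ($**$).
\end{proof}

\begin{thm}\label{thmretract}
Let $X\subseteq\R^n$ be nonempty and compact.
\begin{enumerate}[label=(\alph*),noitemsep]
\item There is a self-similar set in some $\R^n\times\R^m$ which meets $\R^n\times\{0\}$ exactly in $X\times\{0\}$ and retracts onto $X\times\{0\}$.
\item There is a self-similar set with the open set condition which retracts onto a homeomorphic copy of $X$.
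\end{enumerate}
If $X$ is a Peano continuum, then both sets can be chosen connected.
\end{thm}

\begin{proof}
Self-similarity is preserved by scaling and translation, so we may assume that $X\subseteq[0,1]^n$. Take $s,\varphi,Y$ from Proposition \ref{program}, the rules from Lemma \ref{rules}, and the corresponding sets $K$, $K_0$, $Z_0$. Let $p$ be given by Lemma \ref{section}, and let $Z\subseteq K$ be the preimage of $Z_0$. On all spaces under consideration, $\xi$ denotes the projection to the first $n$ coordinates.

We have $X\times\{p\}\subseteq Z_0$ and $Y\times\{p\}\subseteq Z$, and $\xi(Z_0)=\xi(Z)=X$ by Proposition \ref{program}(a). Every component of $K$ projects into a component of $K_0$. Hence $Z$ is a closed union of components, and Lemma \ref{small} holds for $K$ and $Z$ as well. Lemma \ref{retraction} with $h=0$ gives continuous maps $K_0\to X$ and $K\to X$ which agree with $\xi$ on $Z_0$ and $Z$. We compose them with $x\mapsto(x,p)$ and $x\mapsto(x,\varphi(x),p)$. This gives retractions of $K_0$ onto $X\times\{p\}$ and of $K$ onto $Y\times\{p\}$. The second one proves (b), and the first one proves (a) after translating $p$ to the origin.

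Now let $X$ be a Peano continuum. Apply Lemma \ref{connecting} to $K$ and $V$. We obtain a connected self-similar set $\widetilde K$ with the open set condition. Let $h$ be its last coordinate. We verify the assumptions of Lemma \ref{retraction} for $\widetilde K$, $h$, $\xi$ and $Z\times\{0\}$. Since $h^{-1}(0)=K\times\{0\}$, the points $z$ with $h(z)=0$ are covered by Lemma \ref{small}. Let $0<h(z)<h_\ell$. By Lemma \ref{connecting}(b), the connected set $\xi(C(z))$ is covered by the sets $\xi(f_w(V))$ with $w$ of length $\ell$. These are open cubes with side $10^{-\ell}$, and any two of them are equal or disjoint. So $\xi(C(z))$ lies in one such cube, as required.

Thus $\xi|_{Z\times\{0\}}$ extends to a continuous map $\widetilde K\to X$, and as before we get a retraction of $\widetilde K$ onto $Y\times\{p\}\times\{0\}$. The same argument applies to $K_0$ and the projection of $V$. It gives a connected self-similar set which retracts onto $X\times\{p\}\times\{0\}$. By Lemma \ref{connecting}(a), this retract is its intersection with $\R^n\times\{p\}\times\{0\}$.
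\end{proof}

\begin{cor}\label{corretract}
Up to homeomorphism, the retracts of connected self-similar sets are exactly the finite-dimensional Peano continua, and the retracts of self-similar sets are exactly the nonempty finite-dimensional compact metrizable spaces. Both statements remain true if the open set condition is required.
\end{cor}

\begin{proof}
Every finite-dimensional compact metrizable space embeds in some $\R^n$ \cite[Section 1.11]{Engelking}, so Theorem \ref{thmretract} applies to it. Conversely, a retract of a self-similar set is a nonempty compact subset of a Euclidean space. If the self-similar set is connected, then it is a Peano continuum by Theorem \ref{hata}, and so is each of its retracts.
\end{proof}

\section{Components of self-similar sets}

Hata's theorem suggests that the components of a disconnected attractor might be locally connected. Luo, Rao and Xiong \cite{LRX} proved this for fractal squares, that is, for attractors of maps $z\mapsto(z+d)/k$ of the plane with $d\in\{0,\dots,k-1\}^2$. They also showed that it fails in general: the Cantor comb and a continuum with two path components occur as components of self-similar sets in $\R^3$. Xiao \cite{Xiao} found a component which is not locally connected for a planar system of homotheties with the open set condition.

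In the previous section the system of similarities depended on $X$ only through the rules, and these were needed only for the retraction. If we omit them, one self-similar set serves for all continua at once.

\begin{thm}\label{thmcomponents}
For every $n\in\N$ there are self-similar sets $K$ and $K_0$, generated by similarities with rational coefficients, with the following properties.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The set $K$ satisfies the open set condition, and every continuum in $\R^n$ is homeomorphic to a component of $K$.
\item For every continuum $X\subseteq[0,1]^n$ there is a point $p$ such that $X\times\{p\}$ is a component of $K_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Take the sets $K$ and $K_0$ defined by $\Rules=\emptyset$. They depend only on $n$, and all coefficients of the maps $f_\lambda$ are rational. Let $X\subseteq[0,1]^n$ be a continuum. By Lemma \ref{section}, the sets $Y\times\{p\}$ and $X\times\{p\}$ are unions of components of $K$ and $K_0$. Both are homeomorphic to $X$, hence connected, so each is a single component.
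\end{proof}

\begin{cor}
A continuum is homeomorphic to a component of a self-similar set if and only if it is finite-dimensional.
\end{cor}

For instance, the set $K$ obtained for $n=3$ has every one-dimensional continuum among its components, including the pseudo-arc and all solenoids. In particular, a nondegenerate component of a self-similar set with the open set condition may contain no arc.

\section{Final remarks and questions}

\begin{rem}
Our results concern similarities, and they do not prove Hata's conjecture on topological fractals. By Corollary \ref{corretract}, the finite-dimensional case of that conjecture is equivalent to the statement that every retract of a connected self-similar set is a topological fractal.
\end{rem}

The ambient dimension in Theorems \ref{thmretract} and \ref{thmcomponents} is bounded in terms of $n$, but it is very large. The registers rely on a free group of rotations, which does not exist in the plane.

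\begin{question}
Which continua are components of self-similar sets in $\R^2$? Is the pseudo-arc one of them?
\end{question}

We also do not know whether the rotations can be avoided in higher dimensions.

\begin{question}
Is every finite-dimensional Peano continuum homeomorphic to a retract of a connected attractor of homotheties?
\end{question}

Finally, our retractions collapse many small copies of the self-similar set, so there is no reason for them to be homotopy equivalences. For finite complexes the following question is answered in \cite{BCKS}.

\begin{question}
Which finite-dimensional Peano continua have the homotopy type of a self-similar set?
\end{question}

\end{document}
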